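\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Mixed Dimer Configuration Model in Acyclic Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musiker and Wright expressed the $F$-polynomials of an acyclic quiver of type $D_n$ as weighted sums of mixed dimer configurations. We give such a formula for every acyclic quiver, of finite, affine or wild type, and for every cluster monomial. Each monomial of the $F$-polynomial comes from exactly one configuration, and the weight of a configuration is a web trace. The whole sum is a determinant: if $M$ is a rigid representation, then $F_M=\det(1+UK)$, where $U$ is the diagonal matrix of variables and $K$ is a product of elementary matrices acting on $M$. We also show that this determinantal formula fails for seeds with oriented cycles, already in type $\widetilde D_4$.
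\end{abstract}

\section{Introduction}

The coefficients of $F$-polynomials are known to be nonnegative \cite{LS2,GHKK}, but concrete models for them exist only for special families. For cluster algebras from surfaces they count perfect matchings of snake graphs \cite{MSW}. In rank two they count objects on Dyck paths \cite{LS1}, and in type $\widetilde D_n$ they count subsets of a coefficient quiver \cite{LW}. There is also a general signed formula in terms of $c$-vectors \cite{Gu}.

A second line of work realizes cluster variables as generalized minors on a Kac--Moody group. This is known for acyclic seeds of finite type \cite{YZ} and of affine type \cite{RSW2}. For an arbitrary acyclic quiver it is known for the preprojective and postinjective cluster variables \cite{RSW1}.

Building on Tran's formula \cite{Tr}, Musiker and Wright \cite{MW} gave a model for acyclic quivers of type $D_n$ that mixes single and double dimers. A configuration with $c$ cycles has weight $2^c$, and it is discarded if it connects marked nodes of different colors. With Farrell they extended the model to type $D_n$ quivers with oriented cycles \cite{FMW}. Related higher dimer formulas for Grassmannians appear in \cite{EMW,BCG}. To our knowledge, no mixed dimer model was known for acyclic quivers of type $E$ or for general wild quivers.

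In this paper we remove the restriction on the type from the main theorem of \cite{MW}. Let $Q$ be any acyclic quiver and let $M$ be a rigid representation with dimension vector $d$. Up to initial cluster variables, these $M$ index the cluster monomials. We prove that
\[
F_M(u)=\sum_{D_e\in P}\wt(D_e)\,u^e=\det\Bigl(1+U\prod_{a}(1-a^*)(1+a)\Bigr).
\]
Here $P$ is the poset of mixed dimer configurations reachable by flips from a minimal one, the product runs over the arrows of $Q$, and $a^*$ is a one-sided inverse of $a$ that is computed from $M$ by linear algebra. The matrix has size $d_1+\dots+d_n$. A single weight, the trace of a multiweb in the sense of Douglas--Kenyon--Shi and Kenyon--Ovenhouse \cite{DKS,KO}, replaces both the factor $2^c$ and the condition on nodes. The determinantal formula appears to be new even in type $D_n$.

Our theorem has two limitations. It does not cover the non-acyclic seeds of \cite{FMW}; indeed, we prove that no determinant of this shape can work for all seeds. Also, our weights are signed sums of minors, so we identify them with the coefficients of $F_M$ without giving a new proof of positivity.

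Several ingredients come from earlier work. The matrices $(1-a^*)(1+a)$ are closely related to the multiplicative preprojective relations of Crawley-Boevey and Shaw \cite{CBS}, and their use here was suggested by the nonabelian mutations of Shende, Treumann and Williams \cite{STW}. The stability condition is Schofield's \cite{Sc}. Testing divisibility by a cluster variable with a valuation is an idea of Cao, Keller and Qin \cite{CKQ}. The main new tool is a \emph{periodic filtration} of $M$, which selects the maps $a^*$.

Section \ref{sec:background} collects the results that we quote. Section \ref{sec:model} builds the model, states the main result (Theorem \ref{thm:main}) and gives the counterexamples. The proof is in Section \ref{sec:proof}. Section \ref{sec:laurent} deduces formulas for $g$-vectors and Laurent expansions and treats skew-symmetrizable matrices. Section \ref{sec:future} lists open questions.

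\section{Background}\label{sec:background}

\subsection{Cluster Algebra Basics}

Let $Q$ be a quiver on $\{1,\dots,n\}$ with no loops or $2$-cycles. Sums and products over $i\to j$ run over arrows, with multiplicity. We use principal coefficients \cite{FZ}: for each $k$ we add a frozen variable $y_k$ and an arrow $k\to y_k$. Mutating the initial cluster $(x_1,\dots,x_n)$ at $k$ replaces $x_k$ by $x_k'$, where
\begin{equation}\label{eq:exchange}
x_kx_k'=(1+\hat y_k)\prod_{i\to k}x_i,\qquad \hat y_k=y_k\prod_{k\to j}x_j\prod_{i\to k}x_i^{-1}.
\end{equation}
Every cluster variable has the form $x^gF(\hat y_1,\dots,\hat y_n)$, where $g$ is its \textbf{$g$-vector} and $F(u_1,\dots,u_n)$ is its \textbf{$F$-polynomial}.

For a cluster $\xi$, put $\mathcal L(\xi)=\cc[\xi_1^{\pm1},\dots,\xi_n^{\pm1},y_1^{\pm1},\dots,y_n^{\pm1}]$. The \textbf{upper cluster algebra} $\mathcal U$ is the intersection of all the rings $\mathcal L(\xi)$. Since principal coefficients have full rank, the following theorem applies.

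\begin{thm}[{\cite[Corollary 1.9]{BFZ}; see also \cite{CKQ}}]\label{thm:starfish}
For any cluster $\xi$, the algebra $\mathcal U$ is the intersection of $\mathcal L(\xi)$ with the $n$ rings $\mathcal L(\xi')$ for the clusters $\xi'$ adjacent to $\xi$.
\end{thm}

\subsection{$F$-Polynomials and Quiver Representations}

From now on $Q$ is acyclic and connected, and $n\ge2$. A representation $M$ consists of finite-dimensional complex vector spaces $V_k$ and a linear map $a\colon V_i\to V_j$ for each arrow $a\colon i\to j$. We write $d_k=\dim V_k$ and $V=\bigoplus_k V_k$. The Euler form is
\[
\langle e,f\rangle=\sum_k e_kf_k-\sum_{i\to j}e_if_j .
\]
On dimension vectors it computes $\dim\Hom-\dim\Ext^1$, and we also write it with representations as arguments. The category of representations is hereditary. Hence $\Ext^1(N,N')=0$ implies that $\Ext^1$ vanishes from any subrepresentation of $N$ to any quotient of $N'$.

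A representation $M$ is \textbf{rigid} if $\Ext^1(M,M)=0$, and \textbf{exceptional} if it is also indecomposable. A rigid representation has a dense orbit, so each of its maps $a$ has maximal rank. An exceptional representation has $\operatorname{End}(M)=\cc$ \cite{HR}, so $\langle d,d\rangle=1$. A \textbf{tilting} representation is a rigid direct sum of $n$ non-isomorphic exceptional ones.

Let $\Gr_e(M)$ be the variety of subrepresentations of dimension $e$, and put
\[
F_M(u)=\sum_e\chi(\Gr_e(M))\,u^e,\qquad g_k=-d_k+\sum_{k\to j}d_j,\qquad X_M=x^gF_M(\hat y).
\]
The monomials $1$ and $u^d$ have coefficient $1$ in $F_M$, and $F_{M\oplus N}=F_MF_N$ \cite{DWZ}.

\begin{thm}[\cite{CK,DWZ}]\label{thm:CC}
The map $M\mapsto X_M$ is a bijection from the isomorphism classes of exceptional representations to the non-initial cluster variables. It sends the summands of a tilting representation to a cluster. The $F$-polynomials of the cluster monomials are the $F_M$ with $M$ rigid.
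\end{thm}

\begin{thm}[{\cite{Bo}, \cite[Section 4]{HR}}]\label{thm:tilt}
Every exceptional representation is a summand of a tilting representation. If $M$ and $N$ are distinct indecomposable summands of a tilting representation, then $\Hom(M,N)=0$ or $\Hom(N,M)=0$.
\end{thm}

For fixed $d$, define
\[
\theta(e)=\langle e,d\rangle-\langle d,e\rangle=\sum_{i\to j}(d_ie_j-d_je_i),
\]
and write $\theta(W)$ for its value on the dimension vector of $W$. Note that $\theta(d)=0$.

\begin{lemma}[\cite{Sc}]\label{lem:stable}
If $M$ is exceptional, then $\theta(W)>0$ for every subrepresentation $W\ne0,M$.
\end{lemma}

\begin{proof}
We have $\Ext^1(W,M)=0$ and $\Hom(W,M)\ne0$, so $\langle W,M\rangle>0$. Since $\operatorname{End}(M)=\cc$, we have $\Hom(M,W)=0$, so $\langle M,W\rangle\le0$.
\end{proof}

\section{Our Model}\label{sec:model}

Fix an arbitrary ordering $a_1,\dots,a_m$ of the arrows of $Q$.

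\subsection{Obtaining a Base Graph from a Quiver}

To a vertex $k$ of degree $r$ we assign a \textbf{tile}: a polygon with $4r$ edges, whose vertices are alternately white and black. We cut its boundary at $r$ white vertices, called \textbf{joints}, into $r$ paths of length four. Going clockwise, we assign these paths to the arrows at $k$ in increasing order. Along each path, the first and third edges go from white to black, and the second and fourth go from black to white.

For each arrow $a\colon i\to j$, we glue the second edge of its path on tile $i$ to the third edge of its path on tile $j$, matching the colors. We name the vertices of the two paths $s_i,b,w,c_i,s_i'$ and $s_j,c_j,w,b,s_j'$, as in the picture.

\begin{center}
\begin{tikzpicture}[wh/.style={circle,draw,fill=white,inner sep=2pt},bl/.style={circle,draw,fill=black,inner sep=2pt}]
\node[wh,label=above:$w$] (w) at (0,0.6){};
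\node[bl,label=below:$b$] (b) at (0,-0.6){};
\node[wh,label=right:$s_i$] (si) at (1.6,-1){};
\node[bl,label=above:$c_i$] (ci) at (1.3,1){};
\node[wh,label=right:$s_i'$] (ti) at (2.6,1){};
\node[wh,label=left:$s_j$] (sj) at (-2.6,1){};
\node[bl,label=above:$c_j$] (cj) at (-1.3,1){};
\node[wh,label=left:$s_j'$] (tj) at (-1.6,-1){};
\draw (si)--(b)--(w)--(ci)--(ti);
\draw (sj)--(cj)--(w); \draw (b)--(tj);
\node at (1.5,0){tile $i$}; \node at (-1.5,0){tile $j$};
\end{tikzpicture}
\end{center}

The resulting bipartite graph $G$ is the \textbf{base graph}. It lies on an oriented surface, which is a disk when $Q$ is a tree. In type $D_n$, contracting bivalent vertices shrinks the tiles to squares and one hexagon, as in \cite{MW}.

\subsection{Poset of Mixed Dimer Configurations}

Fix $d\in\zz_{\ge0}^n$. The \textbf{valence} $n_v$ of a vertex $v$ of $G$ is the largest $d_k$ among the tiles $k$ that contain $v$.

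\begin{defn}
A \textbf{mixed dimer configuration} is a function $D\colon E(G)\to\zz_{\ge0}$ whose values at each vertex $v$ add up to $n_v$.
\end{defn}

For $e\in\zz^n$, let $D_e$ be the following function on edges.
\begin{itemize}
\item An unshared edge of tile $k$ has value $e_k$ if it goes clockwise from white to black, and value $d_k-e_k$ otherwise.
\item The shared edge of an arrow $i\to j$ has value $\max(d_i-d_j,0)+e_j-e_i$.
\end{itemize}
The values of $D_e$ at each vertex $v$ add up to $n_v$. We call $D_0$ the \textbf{minimal configuration}; it corresponds to $M_-$ in \cite{MW}. Increasing $e_k$ by one is a \textbf{flip} of tile $k$. It adds $1$ on the white-to-black edges of the tile and subtracts $1$ on the others. A flip is \textbf{allowable} if it takes a configuration to a configuration. Let $P$ be the poset of configurations reachable from $D_0$ by allowable flips.

\begin{lemma}
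The poset $P$ consists of all the $D_e$ that have nonnegative values.
\end{lemma}

\begin{proof}
Suppose that $D_e\ge0$ and $e\neq0$, so that $0\le e\le d$. Since $Q$ is acyclic, there is a $k$ with $e_k>0$ and with $e_i=0$ for all arrows $i\to k$. Lowering $e_k$ by one keeps all values nonnegative. The claim follows by induction on $\sum_k e_k$.
\end{proof}

\subsection{Weights of Configurations}

Let $M$ be rigid with dimension vector $d$. A \textbf{splitting} of $M$ is a choice, for each arrow $a\colon i\to j$, of a map $a^*\colon V_j\to V_i$ with
\[
a^*a=1\ \text{ if }d_i\le d_j,\qquad aa^*=1\ \text{ if }d_i\ge d_j .
\]

A splitting puts a linear map on each edge of $G$, as follows. Attach to each vertex $v$ a space $E_v$ of dimension $n_v$, and for each tile $k$ containing $v$ attach maps $\iota_k\colon V_k\to E_v$ and $\pi_k\colon E_v\to V_k$. If $v$ lies only on tile $k$, then $E_v=V_k$ and both maps are the identity. If $v$ is an end of the shared edge of $a\colon i\to j$, we take
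\[
\begin{array}{lllll}
E_v=V_j,&\iota_i=a,&\pi_i=a^*,&\iota_j=\pi_j=1&\text{if }d_i\le d_j,\\
E_v=V_i,&\iota_j=a^*,&\pi_j=a,&\iota_i=\pi_i=1&\text{if }d_i>d_j.
\end{array}
\]
An unshared edge of tile $k$ carries the map $\iota_k\pi_k$ from the space at its white end to the space at its black end. A shared edge carries the identity. Finally we insert the Kasteleyn signs, by negating the map on one unshared edge of each tile.

Let $\K(z)\colon\bigoplus_{v\text{ white}}E_v\to\bigoplus_{v\text{ black}}E_v$ be the block matrix of these maps, with the block of each edge $\epsilon$ multiplied by a variable $z_\epsilon$. Write $z^D=\prod_\epsilon z_\epsilon^{D(\epsilon)}$.

\begin{defn}
The \textbf{weight} of a configuration $D$ is defined by
\[
\det\K(z)=\pm\sum_D\wt(D)\,z^D .
\]
The coefficient of $z^{D_0}$ will turn out to be $\pm1$, and we choose the sign so that $\wt(D_0)=1$.
\end{defn}

By Laplace expansion, $\wt(D)$ is a sum over the colorings of $D$. A coloring distributes a basis of each $E_v$ among the edges at $v$, giving $D(\epsilon)$ vectors to the edge $\epsilon$. It contributes the signed product of the corresponding minors of the edge maps. Up to sign conventions, this is the multiweb trace of \cite{DKS,KO}.

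It remains to choose the splitting. Suppose first that $M$ is exceptional. A \textbf{filtration} $\Phi$ consists of an increasing chain of subspaces $\Phi_k(p)\subseteq V_k$, $p\in\zz$, for each $k$, with $\Phi_k(p)=0$ for $p\ll0$ and $\Phi_k(p)=V_k$ for $p\gg0$. For an arrow $a\colon i\to j$, put
\begin{equation}\label{eq:AB}
A(p)=\Phi_i(p),\qquad B(p)=\Phi_j(p-d_i).
\end{equation}
Define a new filtration $T_a\Phi$, which agrees with $\Phi$ away from $i$ and $j$, by
\begin{equation}\label{eq:T}
(T_a\Phi)_i(p-d_j)=A(p)\cap a^{-1}B(p),\qquad (T_a\Phi)_j(p)=aA(p)+B(p).
\end{equation}
Write $\Phi^t=T_{a_t}\cdots T_{a_1}\Phi$ and $T\Phi=\Phi^m$.

\begin{defn}
The filtration $\Phi$ is \textbf{periodic} if $T\Phi=\Phi$. A splitting is \textbf{adapted} if there is a periodic filtration $\Phi$ with the following property. For each arrow $a=a_t$, form $A$ and $B$ from $\Phi^{t-1}$ by \eqref{eq:AB}. Then $a^*a$ preserves every $A(p)$ and $aa^*$ preserves every $B(p)$.

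For a general rigid $M$, an adapted splitting is a direct sum of adapted splittings of its indecomposable summands.
\end{defn}

The last object is a splitting of $M$, because each $a$ is injective on all the summands or surjective on all of them.

\subsection{Main Theorem}

Extend $a$ and $a^*$ by zero to endomorphisms of $V$, and put
\[
R_t=(1-a_t^*)(1+a_t),\qquad K=R_m\cdots R_2R_1 .
\]
Let $U$ be the operator that multiplies $V_k$ by $u_k$.

\begin{thm}\label{thm:main}
Let $M$ be a rigid representation of the acyclic quiver $Q$. Then $M$ has an adapted splitting, and the following hold for every adapted splitting.
\begin{enumerate}
\item $F_M(u)=\det(1+UK)$.
\item We have $\wt(D_e)=\chi(\Gr_e(M))$ for $D_e\in P$, every configuration outside $P$ has weight $0$, and
\[
F_M(u)=\sum_{D_e\in P}\wt(D_e)\,u_1^{e_1}\cdots u_n^{e_n}.
\]
\end{enumerate}
\end{thm}

We illustrate the theorem before proving it.

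\begin{ex}\label{ex:star}
Let $Q$ be the star with arrows $a_k\colon k\to0$ for $1\le k\le m$. It has type $D_4$ for $m=3$, type $\widetilde D_4$ for $m=4$, and is wild for $m\ge5$. Let $V_0$ be spanned by $v_1,\dots,v_m$ with the single relation $\sum_k v_k=0$. Let $V_k=\cc$ and $a_k(1)=v_k$. This representation is exceptional.

Read indices modulo $m$. There is a periodic filtration in which every leaf has its jump at $p=1$, and
\[
\Phi^{t}_0(p)=\operatorname{span}(v_t,v_{t-1},\dots,v_{t-p+1})\qquad(1\le p\le m-1).
\]
The adapted $a_k^*$ sends $v_k$ to $1$, sends $v_{k+1}$ to $-1$, and kills the other $v_l$. Put $P_k=a_ka_k^*$. Eliminating the leaves from $1+UK$ gives
\begin{equation}\label{eq:star}
F_M=\det\nolimits_{V_0}\bigl(1+u_0(1+u_mP_m)\cdots(1+u_1P_1)\bigr).
\end{equation}
For $m=3$ this equals
\[
1+u_0(2+u_1+u_2+u_3)+u_0^2(1+u_1)(1+u_2)(1+u_3).
\]
When the central tile is flipped once, the weight is the trace of the product of the $P_k$ over the flipped leaves. With no flipped leaf the trace is $2$, the factor that \cite{MW} assigns to a cycle. With one it is $1$. With two or three it is $0$, and these are the configurations that \cite{MW} discards by the condition on nodes.
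\end{ex}

\subsection{Limits of the determinantal formula}

It is natural to ask whether every $F$-polynomial, for every initial seed, has the form $\det(1+UK)$ with one row for each unit of degree. This is false, even if the seed is mutation equivalent to an acyclic one and $K$ is arbitrary.

\begin{prop}\label{prop:counter}
Let $Q'$ have arrows $5\to i\to4$ for $i=1,2,3$, and two arrows $4\to5$. Then $Q'$ is mutation equivalent to an acyclic quiver of type $\widetilde D_4$, and
\[
F=1+u_4(1+u_1)(1+u_2)(1+u_3)+u_1u_2u_3u_4u_5
\]
is one of its $F$-polynomials. There is no complex $5\times5$ matrix $K$ with $F=\det(1+UK)$, where $U=\operatorname{diag}(u_1,\dots,u_5)$.
\end{prop}

\begin{proof}
Mutating at $1,2,3$ produces the polynomials $1+u_i$. The mutable quiver now has arrows $4\to i\to5$ and one arrow $5\to4$. Mutating at $4$ produces $1+u_4\prod_{i=1}^3(1+u_i)$, and leaves the star with arrows $i\to4\to5$. At this point vertex $5$ has one arrow to each frozen variable, so mutating at $5$ produces $F$.

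Suppose that $F=\det(1+UK)$. The principal minors of $K$ are then the coefficients of $F$, so the nonempty ones that avoid the index $4$ vanish. Consider the directed graph of nonzero entries of $K$ on $\{1,2,3,5\}$. It has no cycle, since a shortest cycle would give a nonzero principal minor. Order these four indices so that all edges increase. For $t_1<\dots<t_r$ in this order, the principal minor on $\{4,t_1,\dots,t_r\}$ is
\[
\pm K_{4t_1}K_{t_1t_2}\cdots K_{t_r4}.
\]
Since $\det K\ne0$, all entries along the cycle $4,t_1,t_2,t_3,t_4,4$ are nonzero. Some $i\in\{1,2,3\}$ is not adjacent to $5$ on this cycle. Let $p$ and $q$ be its predecessor and successor. They lie in $\{1,2,3,4\}$, so the minor on $\{4\}\cup\{p,q\}$ is nonzero, and hence $K_{pq}\ne0$. Therefore the minor on $\{1,\dots,5\}\setminus\{i\}$ is nonzero. But the corresponding monomial does not occur in $F$.
\end{proof}

\begin{rmk}
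Rigidity is needed as well. In the star with $m=4$, let $M$ consist of four distinct lines $\cc v_k$ in $\cc^2$, and let the $a_k^*$ be any maps with $F_M=\det(1+UK)$. The coefficient of $u_k$ forces $a_k^*(v_k)=1$, and then \eqref{eq:star} holds. The coefficient of $u_0u_ku_l$ forces $a_k^*(v_l)\,a_l^*(v_k)=0$ for all six pairs $k<l$. This is impossible, as each of the four maps $a_k^*$ kills at most one of the lines.
\end{rmk}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Both $F_M$ and $\det(1+UK)$ are multiplicative in direct sums. So in Sections \ref{sec:filt}--\ref{sec:det} we assume that $M$ is exceptional. We will show that a version of the determinant lies in $\mathcal U$ and is divisible by $X_M$ there, and then compare degrees.

\subsection{Periodic Filtrations}\label{sec:filt}

Write $\Phi(p)=\bigoplus_k\Phi_k(p)$ and $N=\dim V$. The \textbf{levels} $\lambda_1\le\dots\le\lambda_N$ of $\Phi$ list each integer $p$ with multiplicity $\dim\Phi(p)/\Phi(p-1)$. Let $|\Phi|$ be their sum. We write $\Phi\subseteq\Psi$ if $\Phi(p)\subseteq\Psi(p)$ for all $p$. In that case $|\Phi|\ge|\Psi|$, with equality only if $\Phi=\Psi$.

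For $a\colon i\to j$, the operator $T_a$ consists of three moves:
\begin{enumerate}
\item raise the levels in $V_j$ by $d_i$;
\item apply to every $\Phi(p)$ the map
$S_a\colon(W_i,W_j)\mapsto(W_i\cap a^{-1}W_j,\ aW_i+W_j)$;
\item lower the levels in $V_i$ by $d_j$.
\end{enumerate}
The two components of $S_a$ are the kernel and the image of the map $W_i\oplus W_j\to V_j$, $(v,v')\mapsto av+v'$. So $S_a$ preserves total dimension, and move 2 does not change the list of levels. It follows that $|T_a\Phi|=|\Phi|$. The operator $T_a$ also preserves inclusions. In particular,
\begin{equation}\label{eq:sub}
T\Phi\subseteq\Phi\quad\text{implies}\quad T\Phi=\Phi .
\end{equation}

\begin{prop}\label{prop:periodic}
A periodic filtration exists.
\end{prop}

\begin{proof}
Start from the filtration $\Phi$ whose levels are all $0$, and apply $T$ repeatedly. Call one application a round. We first show that the levels stay bounded.

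Put $c=\sum_{i\to j}(d_i+d_j)$. During one round, each $\lambda_r$ stays within $c$ of its value at the start of the round. Put $L=nN$, $C=(L+1)c$ and $\Lambda_r=\lambda_1+\dots+\lambda_r$. After every round $\Lambda_0=\Lambda_N=0$. We claim that after every round
\begin{equation}\label{eq:bound}
\Lambda_r\ge-Cr(N-r)\qquad(0<r<N).
\end{equation}

Suppose that this first fails after round $l$. Choose $r$ minimizing $\Lambda_r/(r(N-r))$, and write the minimum as $-C'$, so that $C'>C$. Then
\[
\lambda_{r+1}-\lambda_r=\Lambda_{r+1}-2\Lambda_r+\Lambda_{r-1}\ge2C'>2C .
\]
This gap is initially $0$ and grows by at most $2c$ in each round, so $l>L+1$. Let $p=\lambda_r+C$, evaluated after round $l$. Throughout the last $L+1$ rounds we have $\lambda_r\le p<\lambda_{r+1}$, so $W=\Phi(p)$ has dimension $r$ at every moment.

Moves 1 and 3 replace $W$ by a subspace that contains it or is contained in it. Hence they do not change $W$, and $W$ evolves only by the maps $S_a$. The map $S_a$ fixes $W$ if $aW_i\subseteq W_j$, and otherwise it transfers dimension from $i$ to $j$. Number the vertices so that all arrows increase. Then $\sum_k k\dim W_k$ lies between $1$ and $L$, and it increases in every round unless $W$ is a subrepresentation, in which case $W$ stays fixed. So $W$ is a subrepresentation throughout round $l$. In that round $\Lambda_r$ changes by
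\[
\sum_{i\to j}(d_i\dim W_j-d_j\dim W_i)=\theta(W),
\]
which is positive by Lemma \ref{lem:stable}. Thus \eqref{eq:bound} already failed after round $l-1$, a contradiction.

Since $\lambda_1=\Lambda_1$ and $\lambda_N=-\Lambda_{N-1}$, the levels of all the $T^l\Phi$ lie in a fixed interval. The filtrations $\Psi_l=\bigcap_{l'\ge l}T^{l'}\Phi$ have levels in the same interval and increase with $l$. They therefore stabilize, say at $\Psi$. Because $T$ preserves inclusions, $T\Psi_l\subseteq\Psi_{l+1}$. So $T\Psi\subseteq\Psi$, and $\Psi$ is periodic by \eqref{eq:sub}.
\end{proof}

\begin{cor}\label{cor:adapted}
An adapted splitting exists.
\end{cor}

\begin{proof}
Any subspace has a complement that is compatible with a given chain of subspaces. If $a$ is injective, choose a complement of $aV_i$ compatible with the $B(p)$, and let $a^*$ be the left inverse that vanishes on it. If $a$ is surjective, choose a complement of $\ker a$ compatible with the $A(p)$, and let $a^*$ be the right inverse with that image.
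\end{proof}

\begin{rmk}
The construction is effective. Start with any filtration and replace $\Phi$ by $\Phi+T\Phi$ until nothing changes. This terminates, because all these filtrations lie inside a shift of a periodic one. The result is periodic by \eqref{eq:sub}. In particular, $K$ can be taken rational if $M$ is defined over $\mathbb Q$.
\end{rmk}

Now fix a periodic filtration $\Phi$ and a splitting adapted to it. Fix $a=a_t\colon i\to j$, and form $A$ and $B$ from $\Phi^{t-1}$.

\begin{lemma}\label{lem:turn}
If $d_i\le d_j$, then $a^{-1}B(p)\subseteq A(p)$ for all $p$. If $d_i\ge d_j$, then $B(p)\subseteq aA(p)$ for all $p$.
\end{lemma}

\begin{proof}
Let $h\colon V_i\to V_j$ satisfy $hA(q)\subseteq B(q)$ for all $q$, and let $M'$ be obtained from $M$ by replacing $a$ with $a+h$. We first show that $a+h$ has maximal rank.

The replacement does not change the subspaces in \eqref{eq:T}, so $\Phi$ is periodic for $M'$. Let $W$ be a subrepresentation of $M'$. Let $T^W$ be the operator on filtrations of $W$ defined by \eqref{eq:AB} and \eqref{eq:T}, using the restricted maps and the same shifts $d_k$. Applying \eqref{eq:T} one arrow at a time gives
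\[
T^W(\Phi\cap W)\subseteq(T\Phi)\cap W=\Phi\cap W .
\]
On the other hand, $|T^W(\Phi\cap W)|=|\Phi\cap W|+\theta(W)$. Hence $\theta(W)\ge0$.

Since $\langle d,d\rangle=1$, there is a nonzero homomorphism $f\colon M\to M'$. We have $\theta(\ker f)=-\theta(\operatorname{im}f)\le0$, so $\ker f=0$ by Lemma \ref{lem:stable}. Thus $M'\cong M$, and $a+h$ has maximal rank.

Suppose that $d_i\le d_j$, and that $av\in B(p)$ for some $v\notin A(p)$. Choose a linear form $\eta$ on $V_i$ with $\eta(A(p))=0$ and $\eta(v)=1$. The map $h=-\eta(\cdot)\,av$ kills $A(q)$ for $q\le p$ and has image in $B(p)$, so it satisfies the hypothesis above. But $(a+h)v=0$, a contradiction.

Suppose that $d_i\ge d_j$, and that $v\in B(p)\setminus aA(p)$. Choose a linear form $\eta$ on $V_j$ with $\eta(aA(p))=0$ and $\eta(v)=1$. The map $h=-\eta(a(\cdot))\,v$ again satisfies the hypothesis. But $\eta\circ(a+h)=0$, a contradiction.
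\end{proof}

\begin{cor}\label{cor:R}
For all $p$,
\begin{equation}\label{eq:R}
R_t\bigl(\Phi_i^{t-1}(p)\oplus\Phi_j^{t-1}(p-d_i)\bigr)\subseteq\Phi^t_i(p-d_j)\oplus\Phi^t_j(p).
\end{equation}
\end{cor}

\begin{proof}
We first check that $a^*B(p)\subseteq A(p)$. If $d_i\le d_j$, then $aa^*B(p)\subseteq B(p)$ gives $a^*B(p)\subseteq a^{-1}B(p)\subseteq A(p)$. If $d_i\ge d_j$, then $a^*B(p)\subseteq a^*aA(p)\subseteq A(p)$.

Let $v_i\in A(p)$ and $v_j\in B(p)$. Their image under $R_t$ has components
\[
v_i'=(1-a^*a)v_i-a^*v_j,\qquad v_j'=av_i+v_j .
\]
So $v_i'\in A(p)$ and $v_j'\in aA(p)+B(p)$. Finally $aa^*a=a$, so $av_i'=-aa^*v_j\in B(p)$.
\end{proof}

\subsection{Divisibility by $X_M$}

Define a valuation $\nu$ on $\cc(x,y)$ by $\nu(x_k)=-d_k$ and $\nu(y_k)=0$, where the value of a Laurent polynomial in $x,y$ is the least value of its monomials. Let $\ini(f)$ be the sum of the terms of least value. Both $\nu$ and $\ini$ extend to nonzero rational functions, the first additively and the second multiplicatively.

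\begin{lemma}\label{lem:monomial}
Let $\xi$ be any cluster. The value of $\nu$ on a nonzero Laurent polynomial in $\xi,y$ is the least value of its monomials in $\xi,y$.
\end{lemma}

\begin{proof}
It suffices to show that $\ini(\xi_1),\dots,\ini(\xi_n),y_1,\dots,y_n$ are algebraically independent, since then the terms of least value cannot cancel. This is clear for the initial cluster. Suppose that it holds for $\xi$, and consider an exchange relation $\xi_k\xi_k'=\mu_1+\mu_2$. Here $\mu_1$ and $\mu_2$ are monomials in $y$ and the $\xi_l$ with $l\ne k$, and they are distinct by the full rank condition. So $\ini(\mu_1+\mu_2)$ is $\ini(\mu_1)$, $\ini(\mu_2)$ or their sum. In each case it is a nonzero polynomial in $y$ and the $\ini(\xi_l)$ with $l\neq k$. Replacing $\ini(\xi_k)$ by $\ini(\xi_k')$ therefore does not change the field that these $2n$ elements generate.
\end{proof}

\begin{prop}\label{prop:divide}
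If $Z\in\mathcal U$ is nonzero and $\nu(Z)\ge1$, then $Z/X_M\in\mathcal U$.
\end{prop}

\begin{proof}
Choose a tilting representation with $M$ as a summand, and let $\xi$ be its cluster. Let $M'$ be an indecomposable summand, of dimension $f$. Each monomial of $X_{M'}$ comes from a subrepresentation $W\subseteq M'$. If $W$ has dimension $e$, the exponent of $x_k$ in this monomial is
\begin{equation}\label{eq:exponent}
-f_k+\sum_{i\to k}e_i+\sum_{k\to j}(f_j-e_j).
\end{equation}
So the value of the monomial is $\langle d,f-e\rangle+\langle e,d\rangle$. There are no extensions between $M$ and $M'$ in either direction, so this equals
\[
\dim\Hom(M,M'/W)+\dim\Hom(W,M)\ \ge\ 0 .
\]
If $M'\not\cong M$, then by Theorem \ref{thm:tilt} it vanishes for $W=0$ or for $W=M'$. Both of these monomials have coefficient $1$, so $\nu(X_{M'})=0$. If $M'=M$, the value is $1+\theta(W)$, so $\nu(X_M)=1$ by Lemma \ref{lem:stable}.

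By Lemma \ref{lem:monomial}, $\nu(Z)$ is the least exponent of $X_M$ in the expansion of $Z$ in $\xi$. Hence $H=Z/X_M$ is a polynomial in $X_M$ whose coefficients are Laurent polynomials in $y$ and the other members of $\xi$. So $H$ is Laurent in $\xi$, and also in the cluster obtained by exchanging $X_M$. The other clusters adjacent to $\xi$ contain $X_M$, and $Z$ is Laurent in them, so $H$ is too. Theorem \ref{thm:starfish} gives $H\in\mathcal U$.
\end{proof}

\subsection{The Determinant}\label{sec:det}

We prove a stronger form of Theorem \ref{thm:main}(1), which we will need for part (2).

\begin{prop}\label{prop:det}
Let $\Delta_1,\dots,\Delta_m$ be operators that act on each $V_k$ by a nonzero complex number. Let $-u_k$ be the product of these $m$ numbers on $V_k$. Then
\[
\det(1-R_m\Delta_m\cdots R_1\Delta_1)=F_M(u).
\]
\end{prop}

\begin{proof}
Put $\Gamma_t=\Delta_t\cdots\Delta_1$ and $\widetilde R_t=\Gamma_t^{-1}R_t\Gamma_t$. The left side equals $\det(1+U\widetilde R_m\cdots\widetilde R_1)$. We have $\widetilde R_t=(1-\zeta_t^{-1}a_t^*)(1+\zeta_ta_t)$ for some nonzero $\zeta_t$, and $\widetilde R_t$ still satisfies \eqref{eq:R}. The argument below uses only \eqref{eq:R} and the product form of $R_t$. So we drop the tildes and the $\zeta_t$, and prove that $\det(1+UK)=F_M(u)$ as polynomials in $u$.

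For $a=a_t\colon i\to j$, define an operator $R_t(x)\colon v\mapsto v'$ by
\begin{equation}\label{eq:system}
v_j'=x_i^{-1}v_j+av_i,\qquad v_i'=x_j(v_i-a^*v_j'),\qquad v_l'=v_l\quad(l\ne i,j).
\end{equation}
In other words, we multiply $V_j$ by $x_i^{-1}$, apply $R_t$, and multiply $V_i$ by $x_j$. Let $Y$ multiply $V_k$ by $y_k$, and put
\[
\delta=\det\bigl(1+YR_m(x)\cdots R_1(x)\bigr),\qquad Z=x^g\delta .
\]
We will show that $Z=X_M$. Setting $x_1=\dots=x_n=1$ then finishes the proof.

\medskip
\textbf{Step 1: $Z\in\mathcal U$.}
Clearly $Z$ is Laurent in the initial cluster. Fix $k$, and let $\mathcal L_k$ be the Laurent ring of the cluster obtained by mutating at $k$. The element $s=1+\hat y_k$ is prime in $\mathcal L_k$, and by \eqref{eq:exchange}, $x_k$ is $s$ times a unit.

Consider the square linear system in unknowns $v^0,\dots,v^m\in V$ that consists of the equations \eqref{eq:system} for $(v,v')=(v^{t-1},v^t)$, $1\le t\le m$, together with $v^0+Yv^m=0$. Eliminating $v^1,\dots,v^m$ in turn shows that its determinant is $\pm\delta$. The variable $x_k$ occurs only in the equations
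\[
v_i'=x_k(v_i-a^*v_k')\quad(a\colon i\to k),\qquad v_j'=x_k^{-1}v_j+av_k\quad(a\colon k\to j).
\]
Multiply the equations of the second kind by $x_k$. The new system has coefficients in $\mathcal L_k$, and its determinant is $\pm x_k^{g_k+d_k}\delta$.

Modulo $s$, the two kinds of equations become $v_i'=0$ and $v_j=0$. Now set $v^t_l=0$ for all $t$ and all $l\ne k$. All the equations for components other than $k$ then hold modulo $s$. The equations for component $k$ express each $v^t_k$ in terms of $v^0_k$, and the last one reads $(1+\hat y_k)v_k^0=0$. This also holds modulo $s$.

So the matrix has corank at least $d_k$ over the fraction field of $\mathcal L_k/(s)$. By the Smith normal form over the localization at $s$, its determinant is divisible by $s^{d_k}$. Hence $x_k^{g_k}\delta\in\mathcal L_k$, and so $Z\in\mathcal L_k$. Theorem \ref{thm:starfish} gives $Z\in\mathcal U$.

\medskip
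\textbf{Step 2: $\nu(Z)\ge1$.}
For each $t$, choose bases of the $V_k$ compatible with $\Phi^t$, using the same bases for $\Phi^m=\Phi^0$. Write $\lambda(\alpha)$ for the level of a basis vector $\alpha$.

Let $\alpha$ belong to the basis for $\Phi^{t-1}$ and $\beta$ to the basis for $\Phi^t$, and suppose that the $(\beta,\alpha)$ entry of $R_t$ is nonzero. By \eqref{eq:R}, and since $\Phi^t$ agrees with $\Phi^{t-1}$ away from $i$ and $j$,
\[
\lambda(\beta)-\lambda(\alpha)\le d_i\,[\alpha\in V_j]-d_j\,[\beta\in V_i],
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. The right side is exactly the value of $\nu$ on the $(\beta,\alpha)$ entry of $R_t(x)$.

It follows that the $(\beta,\alpha)$ entry of $1+YR_m(x)\cdots R_1(x)$ has value at least $\lambda(\beta)-\lambda(\alpha)$. Its rows and columns are indexed by the same basis, so these lower bounds add up to zero along every permutation. Thus $\nu(\delta)\ge0$. Since $\nu(x^g)=\langle d,d\rangle=1$, we get $\nu(Z)\ge1$.

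\medskip
\textbf{Step 3: $Z=X_M$.}
By Proposition \ref{prop:divide}, $Z=X_MH$ with $H\in\cc[x^{\pm1},y^{\pm1}]$. The exponents of $y_k$ in $Z$ lie between $0$ and $d_k$, and in $X_M$ both of these extremes occur. So $H$ does not involve any $y_k$. At $y=0$ both $Z$ and $X_M$ equal $x^g$, and therefore $H=1$.
\end{proof}

Proposition \ref{prop:det} passes to direct sums, so it holds for every rigid $M$. Together with Corollary \ref{cor:adapted}, the case $\Delta_1=-U$, $\Delta_2=\dots=\Delta_m=1$ proves the existence statement and part (1) of Theorem \ref{thm:main}.

\subsection{From the Determinant to Mixed Dimers}

Let $M$ be any rigid representation. Let $u_k(z)$ be the product of the $z_\epsilon$ over the white-to-black edges of tile $k$, divided by the product over its black-to-white edges. Then $z^{D_0}u(z)^e=z^{D_e}$. Comparing coefficients shows that part (2) of Theorem \ref{thm:main} follows from the identity
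\begin{equation}\label{eq:kast}
\det\K(z)=\pm z^{D_0}F_M(u(z)).
\end{equation}

\begin{proof}[Proof of \eqref{eq:kast}]
We may take the $z_\epsilon$ to be nonzero complex numbers. Absorb the Kasteleyn signs into $z$, so that $u_k$ becomes minus the alternating product around tile $k$.

Multiplying all the $z_\epsilon$ at a vertex $v$ by a number $c$ multiplies both sides of \eqref{eq:kast} by $c^{n_v}$. If we delete the first edge of every path, $G$ falls apart into trees, one for each arrow. So we may prescribe $z$ on all the other edges. For each arrow $a=a_t\colon i\to j$, in the notation of the picture, put $z=-1$ on the edges $wb$ and $wc_j$, and $z=1$ on the edges $wc_i$, $s_i'c_i$ and $s_j'b$. Write $-\alpha_t$ and $\beta_t$ for the values on the first edges $s_ib$ and $s_jc_j$.

With this normalization $z^{D_0}=\pm1$. The alternating products along the two paths of $a_t$ are $\alpha_t$ on tile $i$ and $\beta_t$ on tile $j$. Let $\Delta_t$ multiply $V_i$ by $\alpha_t$, multiply $V_j$ by $\beta_t$, and fix the other spaces. Then $\Delta_m\cdots\Delta_1$ acts on $V_k$ by $-u_k$.

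Use the name of each white vertex for a vector in its space. The block rows of $\K(z)$ at $c_i$, $c_j$ and $b$ are
\[
s_i'+\pi_iw,\qquad \beta_ts_j-\pi_jw,\qquad \iota_js_j'-\alpha_t\iota_is_i-w .
\]
The vector $w$ occurs in no other rows. We set these three expressions to zero and solve for $(w,s_i',s_j')$.
\begin{itemize}
\item If $d_i\le d_j$, the coefficient matrix is block triangular with determinant $\pm1$. The solution is $w=\beta_ts_j$, $s_i'=-a^*w$ and $s_j'=w+\alpha_tas_i$.
\item If $d_i>d_j$, its determinant is $\pm\det(aa^*)=\pm1$. The equations give $w=-s_i'$, $as_i'=-\beta_ts_j$ and $s_i'=\alpha_ts_i-a^*s_j'$. Applying $a$ to the last one gives $s_j'=\beta_ts_j+\alpha_tas_i$.
\end{itemize}
In both cases $(s_i',s_j')=R_t\Delta_t(s_i,s_j)$. Hence row operations of determinant $\pm1$ eliminate $w$ and leave the rows
\[
(s_i',s_j')-R_t\Delta_t(s_i,s_j),\qquad 1\le t\le m,
\]
whose unknowns sit at the joints. On each tile, keep the joint that lies between its last path and its first path, and eliminate the other joints in order of $t$. This gives
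\[
\det\K(z)=\pm\det(1-R_m\Delta_m\cdots R_1\Delta_1),
\]
with a sign that does not depend on $z$. Proposition \ref{prop:det} now yields \eqref{eq:kast}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Laurent Expansions and Other Acyclic Types}\label{sec:laurent}

The model also gives $g$-vectors and Laurent expansions, as it does in type $D_n$ \cite{MW}. For each arrow $i\to j$, label the edge $s_ib$ by $x_j$ and the edge $s_j'b$ by $x_i$. Label all other edges by $1$. Let $x(D)$ be the product of the labels of $D$, counted with multiplicity.

\begin{cor}
For every rigid $M$,
\[
x^g=\frac{x(D_0)}{x^d},\qquad X_M=\frac1{x^d}\sum_{D_e\in P}\wt(D_e)\,x(D_e)\,y^e .
\]
\end{cor}

\begin{proof}
We have $x(D_e)=\prod_{i\to j}x_j^{e_i}x_i^{d_j-e_j}$. By \eqref{eq:exponent}, $x^{-d}x(D_e)y^e=x^g\hat y^e$. Now apply Theorem \ref{thm:main}(2).
\end{proof}

To go beyond quivers we use unfolding. Let $B$ be a connected acyclic skew-symmetrizable $n\times n$ matrix. Huang and Li \cite[Theorem 2.16 and Section 7]{HL} construct a locally finite quiver whose underlying graph is a tree and whose vertices are labelled by $1,\dots,n$. They show that every $F$-polynomial of $B$ is obtained from an $F$-polynomial of this tree by giving the variable $u_k$ to all vertices with label $k$. Each such $F$-polynomial arises from finitely many mutations, so it is an $F$-polynomial of a finite subtree.

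\begin{cor}
Let $F$ be an $F$-polynomial of an acyclic skew-symmetrizable matrix, and let $f_k$ be its degree in $u_k$. Then $F=\det(1+UK)$ for a constant matrix $K$ and a diagonal matrix $U$ in which $u_k$ appears $f_k$ times. Moreover, $F$ is a weighted sum of mixed dimer configurations on a planar graph whose tiles are labelled by $1,\dots,n$, with repetitions allowed.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the finite subtree, whose base graph is planar, and identify the variables with equal labels. Every monomial of $F_M$ divides its top monomial $u^d$, which has coefficient $1$. So $f_k$ is the sum of the dimensions at the vertices labelled $k$.
\end{proof}

In particular, the model covers the acyclic seeds of types $B_n$, $C_n$, $F_4$ and $G_2$.

\section{Future Directions}\label{sec:future}

By Theorem \ref{thm:main} and \cite{LS2}, our weights are nonnegative integers. In type $D_n$ they can be read from the cycles and paths of a configuration. We do not know a cancellation-free rule in general. Such a rule would be a manifestly positive formula for all cluster variables of acyclic quivers.

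Proposition \ref{prop:counter} rules out part (1) of Theorem \ref{thm:main} for general seeds, but it does not rule out a mixed dimer formula on a different graph. In view of \cite{FMW,EMW,BCG}, quivers dual to plabic graphs are the natural next case. The main obstacle to our method is Step 1 of Proposition \ref{prop:det}. Oriented cycles can lower the $g$-vector, and the determinant must then be divisible by a higher power of $1+\hat y_k$.

\end{document}
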